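\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,dsfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\defi}{\coloneqq}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathds{1}\{#1\}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\bpi}{\bm{\pi}}
\DeclareMathOperator{\RealPart}{Re}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{A short derivation of the time-dependent behavior of the two-class $M/M/c$ preemptive priority system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Selen and Fralix determined the Laplace transforms of the transition functions of an initially empty two-class $M/M/c$ queue with preemptive priority and class-dependent service rates. Their solution consists of an explicit formula for the states in which high-priority customers occupy every server, and a Ramaswami-like recursion for the other states. We give a short, self-contained proof of both parts, for all rates and every transform argument with positive real part. The explicit formula comes from one change of variable in the quadratic equation of the $M/M/1$ busy period. The recursion, its initial vector and the equations for its matrices all come from one first-step identity. The argument also reduces the coefficients in the explicit formula from double sums to single sums.
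\end{abstract}

\section{Introduction}
\label{sec:introduction}

The two-class priority queue is among the oldest queueing models whose state space is infinite in two directions. Generating functions for such models were found in the 1950's by Cohen \cite{Cohen} and Heathcote \cite{Heathcote}, among others. Formulas for individual states are harder to obtain, particularly when there are several servers, the service rates differ and the system is not in equilibrium.

For one server and preemptive priority, Heathcote \cite{Heathcote} obtains the Laplace transform of the time-dependent generating function, and Miller \cite{Miller} computes the stationary distribution by the matrix-geometric method. Sleptchenko et al.~\cite{Sleptchenko} treat any number of classes, using the fact that the process is of $M/G/1$ type when it is observed only in the absence of higher-priority customers. A textbook account of the stationary two-class model is in Adan et al.~\cite{Adan}.

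For several servers, Gail et al.~\cite{Gail} derive the stationary generating function of the preemptive model. Zuk and Kirszenblat \cite{Zuk} extract closed-form stationary probabilities from Cohen's generating function for the non-preemptive model with equal service rates. The time-dependent preemptive model was solved by Selen and Fralix \cite{SF}, whose main result is stated in three theorems. Theorems~3.2 and 4.1 of \cite{SF} write the Laplace transform for a state with $c$ or more high-priority customers as an explicit combination of transforms for states with exactly $c-1$ of them. Theorem~5.1 of \cite{SF} gives the remaining transforms through a version of Ramaswami's formula \cite{Ramaswami}. We know of no proof of this result other than the original one.

That proof adapts the clearing analysis on phases of Doroudi et al.~\cite{Doroudi}. It computes the occupation times of an $M/M/1$ clearing model from a random-product representation, inserts them into a recursion over levels, and verifies the solution by two inductions that rest on binomial summation identities. The Ramaswami-like recursion is deduced from a quoted decomposition theorem for taboo transition functions. Five separate one-step analyses, and a further combinatorial argument for busy periods, then make the recursion computable.

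We prove the same three theorems, under the same numbers, without any of this apparatus. The coefficients $v_{i,k}$ of \cite{SF} turn out to be the Taylor coefficients of $\Pi_0(z)u(z)^k$, where $\Pi_0$ is the generating function for the states with $c-1$ high-priority customers, and $u$ is a fractional linear function of the busy-period transform that satisfies
\[
u = V_1 z \Bigl( 1 + \frac{V_2 u}{1-u} \Bigr)
\]
for two constants $V_1$ and $V_2$. Multiplying this equation by $\Pi_0u^{k-1}$ gives the recursion for $v_{i,k}$, and a change of variable in a residue gives the closed form. Nothing has to be guessed, and no binomial sum has to be evaluated. For the remaining states we perform a single first-step analysis and combine it with the forward equations. We also prove that the iteration for the matrix $\m{G}$ converges; in \cite{SF} this proof is omitted in favor of references to analogous ones.

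The tools are classical. The geometric form of the partial generating functions in Lemma~\ref{lem:geometric} goes back to \cite{Cohen}, as described in \cite{Zuk}, and its stationary single-server version appears as a convolution in \cite{Sleptchenko}. Zuk and Kirszenblat \cite{Zuk} already extract coefficients by taking a root of the quadratic as the variable of integration, which amounts to Lagrange inversion. Arrays of the form $[z^i]\Pi_0u^k$ are the Riordan arrays of Shapiro et al.~\cite{Shapiro}. Ramaswami's formula is known to express a triangular factorization of a block Hessenberg matrix, see Bini et al.~\cite{Bini} and, for discounted matrices, Li and Zhao \cite{LiZhao}; this view underlies Section~\ref{sec:horizontal}. Our contribution is the variable $u$ that explains the formulas of \cite{SF}, and the reduction of their boundary analysis to one identity.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:upper} and \ref{sec:explicit} deal with the states having at least $c$ high-priority customers, and Section~\ref{sec:horizontal} with all others. Section~\ref{sec:single} specializes to one server, and Section~\ref{sec:conclusion} closes with the stationary distribution. The appendix proves the form of Lagrange inversion that we use.

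\section{Model description and outline of the proof}
\label{sec:model}

There are $c \ge 1$ servers. For $n = 1,2$, class-$n$ customers arrive according to a Poisson process with rate $\la_n > 0$ and need an exponential service time with rate $\mu_n > 0$, with the usual independence assumptions. Class 2 preempts class 1. Put $\la \defi \la_1 + \la_2$, $\mu \defi c\mu_2$ and $\rho_n \defi \la_n/(c\mu_n)$. Stability is not assumed.

The numbers of class-1 and class-2 customers form a Markov process $X$ on $\mathbb{N}_0^2$ with transition rates
\begin{align*}
q((i,j),(i+1,j)) &= \la_1, & q((i,j),(i-1,j)) &= \max(\min(i,c-j),0)\,\mu_1, \\
q((i,j),(i,j+1)) &= \la_2, & q((i,j),(i,j-1)) &= \min(c,j)\,\mu_2.
\end{align*}
The total rate out of $x$ is $q(x)$, and $q(x,x) \defi -q(x)$. We fix $\al \in \mathbb{C}$ with $\RealPart \al > 0$ and suppress it in the notation. The quantities to be determined are
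\[
\pi_y \defi \int_0^\infty \euler^{-\al t}\, \mathbb{P}\bigl(X(t) = y \mid X(0) = (0,0)\bigr) \, \dd t, \quad y \in \mathbb{N}_0^2.
\]
They satisfy $\sum_y |\pi_y| \le 1/\RealPart \al$. As the rates are bounded, they also satisfy the transformed forward equations
\begin{equation}\label{eqn:forward}
(\al + q(y))\,\pi_y - \sum_{x \ne y} \pi_x\, q(x,y) = \ind{y = (0,0)}.
\end{equation}

\subsection{Notation and terminology}

We keep the terminology of \cite{SF}. The state $(i,j)$ is in \textit{level} $i$. The states of level $i$ with $j \ge c$ form an \textit{upper level}, and the others form the \textit{lower level} $L_i \defi \{(i,0),\ldots,(i,c-1)\}$. Upper level 0 is the \textit{vertical boundary}, the other upper levels make up the \textit{interior}, and the lower levels make up the \textit{horizontal boundary}.

Let $\tau_i \defi \inf\{t \ge 0 : X(t) \in L_i\}$ for $i \ge 0$, and $\tau_{-1} \defi \infty$. A discount factor evaluated at an infinite time is zero, and so is an empty sum. We write $\E_x$ for expectation given $X(0) = x$, $\ind{\cdot}$ for an indicator, and $[z^n]F$ for the coefficient of $z^n$ in $F$. The norm $\|\cdot\|$ of a matrix is its largest absolute row sum.

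\subsection{Notation for the $M/M/1$ busy period}

In the upper levels no class-1 customer is served, and class 2 moves like an $M/M/1$ queue with arrival rate $\la_2$ and service rate $\mu$. Let $B \in (0,\infty]$ be a busy period of that queue and let $\phi(s) \defi \E[\euler^{-sB}]$ for $\RealPart s > 0$. Clearly $|\phi(s)| < 1$. The first event either ends the busy period or leaves two independent copies of it to be completed, so
\begin{equation}\label{eqn:quadratic}
(\la_2 + \mu + s)\,\phi(s) = \mu + \la_2\,\phi(s)^2.
\end{equation}
In particular $\phi(s) \ne 0$. The familiar square-root expression for $\phi$ will not be needed.

Let $\Lambda$ be a Poisson process with rate $\la_1$, independent of $B$, and define
\[
w_m \defi \E\bigl[\euler^{-\al B}\,\ind{\Lambda(B) = m}\bigr], \qquad w(z) \defi \sum_{m \ge 0} w_m z^m, \quad |z| \le 1.
\]
Then $\sum_m |w_m| \le 1$, and conditioning on $B$ gives $w(z) = \phi(\al + \la_1(1-z))$. Hence $0 < |w(z)| < 1$ and
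\begin{equation}\label{eqn:kernel}
\la_2\, w(z) + \frac{\mu}{w(z)} = \la + \mu + \al - \la_1 z.
\end{equation}
The constants of \cite{SF} are
\[
\phi_2 \defi w(0), \qquad r_2 \defi \rho_2\phi_2, \qquad V_2 \defi r_2\phi_2, \qquad V_1 \defi \frac{\la_1 r_2}{\la_2(1-V_2)^2} = \frac{\la_1\phi_2}{\mu(1-V_2)^2}.
\]
Here $V_2 \ne 1$. Otherwise the left-hand side of \eqref{eqn:kernel} at $z = 0$ would be $\pm 2\sqrt{\la_2\mu} \le \la_2 + \mu$, whereas the real part of the right-hand side exceeds $\la_2 + \mu$.

\subsection{Outline of the proof}

There are three steps.
\begin{enumerate}
\item Summed over the levels, the forward equations for the upper levels become a scalar recurrence whose solution is geometric. Written in the variable $u$, this solution is Theorem~\ref{thm:interior}.
\item The Taylor coefficients of the powers of $u$ give Theorem~\ref{thm:coefficients}.
\item The geometric solution also removes the upper levels from the forward equations for the horizontal boundary. One first-step identity makes the resulting system triangular, and this is Theorem~\ref{thm:horizontal}.
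\end{enumerate}

\section{Laplace transforms for states in the upper levels}
\label{sec:upper}

\subsection{A geometric form for the generating functions}

For $j \ge 0$ and $|z| \le 1$, define
\[
\Pi_j(z) \defi \sum_{i \ge 0} \pi_{(i,c-1+j)}\, z^i.
\]

\begin{lemma}\label{lem:geometric}
For $j \ge 0$ and $|z| \le 1$, we have $\Pi_j(z) = (\rho_2 w(z))^j\, \Pi_0(z)$.
\end{lemma}

\begin{proof}
Let $j \ge 1$. Multiply \eqref{eqn:forward} for $y = (i,c-1+j)$ by $z^i$ and sum over $i$:
\[
(\la + \mu + \al - \la_1 z)\,\Pi_j = \la_2\, \Pi_{j-1} + \mu\, \Pi_{j+1}.
\]
Substitute \eqref{eqn:kernel} on the left and multiply by $w/\mu$. The result says that $D_j \defi \Pi_j - \rho_2 w\, \Pi_{j-1}$ satisfies $D_j = w D_{j+1}$, so $D_j = w^n D_{j+n}$ for all $n$. The sequence $\{D_j\}$ is bounded because $|\Pi_j| \le 1/\RealPart\al$, and $|w| < 1$. Thus $D_j = 0$.
\end{proof}

\subsection{The vertical boundary and the interior}

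Put $\xi(z) \defi w(z)/\phi_2$, so that $\xi(0) = 1$ and $\Pi_j = r_2^j\, \xi^j\, \Pi_0$. Subtracting \eqref{eqn:kernel} from its value at $z = 0$ and multiplying by $\phi_2/\mu$ gives $1 + V_2 - V_2\xi - 1/\xi = \la_1\phi_2 z/\mu$. This factors as
\begin{equation}\label{eqn:factored}
(1 - 1/\xi)(1 - V_2\,\xi) = V_1(1-V_2)^2 z.
\end{equation}
Now define $u = u(z)$ by
\begin{equation}\label{eqn:definition_u}
\xi = \frac{1}{1 - (1-V_2)u}.
\end{equation}
The function $u$ is analytic near 0 and $u(0) = 0$. The two factors on the left of \eqref{eqn:factored} are $(1-V_2)u$ and $(1-V_2)(1-u)\xi$. Therefore $u(1-u)\xi = V_1z$, that is,
\begin{equation}\label{eqn:u}
u = V_1 z \Bigl( 1 + \frac{V_2 u}{1-u} \Bigr).
\end{equation}

\begin{theorem}[Interior]\label{thm:interior}
For $i \ge 0$ and $j \ge 1$,
\begin{equation}\label{eqn:interior}
\pi_{(i,c-1+j)} = \sum_{k=0}^i v_{i,k}\, (1-V_2)^k \binom{j-1+k}{k} r_2^j,
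\end{equation}
where the coefficients are determined by $v_{i,0} = \pi_{(i,c-1)}$ and
\begin{equation}\label{eqn:recursion_v}
v_{i+1,k} = V_1 \Bigl( v_{i,k-1} + V_2 \sum_{l=k}^i v_{i,l} \Bigr), \quad 1 \le k \le i+1.
\end{equation}
\end{theorem}

\begin{proof}
Set
\begin{equation}\label{eqn:definition_v}
v_{i,k} \defi [z^i]\, \Pi_0(z)\, u(z)^k.
\end{equation}
Then $v_{i,0} = \pi_{(i,c-1)}$, and $v_{i,k} = 0$ for $k > i$ because $u(0) = 0$. Lemma~\ref{lem:geometric}, \eqref{eqn:definition_u} and the binomial series give
\[
\Pi_j = r_2^j \sum_{k \ge 0} \binom{j-1+k}{k} (1-V_2)^k\, \Pi_0 u^k,
\]
and the coefficient of $z^i$ is \eqref{eqn:interior}. For $k \ge 1$, multiplying \eqref{eqn:u} by $\Pi_0u^{k-1}$ gives
\[
\Pi_0 u^k = V_1 z \Bigl( \Pi_0 u^{k-1} + V_2 \sum_{l \ge k} \Pi_0 u^l \Bigr),
\]
and the coefficient of $z^{i+1}$ is \eqref{eqn:recursion_v}.
\end{proof}

\section{Deriving the coefficients $v_{i,j}$ in closed form}
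\label{sec:explicit}

Equation \eqref{eqn:u} has the form $u = z\,h(u)$, so the powers of $u$ can be expanded by Lemma~\ref{lem:lagrange} of Appendix~\ref{app:lagrange}.

\begin{theorem}[Coefficients]\label{thm:coefficients}
For $i \ge j \ge 0$,
\begin{equation}\label{eqn:coefficients}
v_{i,j} = V_1^j\, \pi_{(i-j,c-1)} + \sum_{k=j+1}^i V_1^k\, \pi_{(i-k,c-1)} \sum_{l=1}^{k-j} \frac{j}{k-j} \binom{k-j}{l} \binom{k-1}{l-1} V_2^l.
\end{equation}
\end{theorem}

\begin{proof}
For $j = 0$ the claim is $v_{i,0} = \pi_{(i,c-1)}$, so let $j \ge 1$. By \eqref{eqn:definition_v},
\[
v_{i,j} = \sum_{k=j}^i \pi_{(i-k,c-1)}\, [z^k]u^j.
\]
From \eqref{eqn:u} we have $[z^j]u^j = V_1^j$. For $k > j$, Lemma~\ref{lem:lagrange} and the binomial theorem give
\[
[z^k]u^j = \frac{j}{k}\, V_1^k\, [t^{k-j}] \Bigl( 1 + \frac{V_2t}{1-t} \Bigr)^k = V_1^k \sum_{l=1}^{k-j} \frac{j}{k} \binom{k}{l} \binom{k-j-1}{l-1} V_2^l.
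\]
The coefficient of $V_2^l$ in this sum and the one in the inner sum of \eqref{eqn:coefficients} both equal $\frac{j}{l}\binom{k-1}{l-1}\binom{k-j-1}{l-1}$.
\end{proof}

When \eqref{eqn:coefficients} is inserted into \eqref{eqn:interior}, the weight of each boundary transform is a double sum. Expanding $\xi^j$ directly gives a single sum, and also evaluates the numbers $w_m$ used in the next section.

\begin{proposition}\label{prop:single_sum}
For $j \ge 1$, let $a_{0,j} \defi 1$ and
\[
a_{n,j} \defi \frac{j}{n}\, V_1^n \sum_{k=0}^{n-1} \binom{n+j-1}{n-1-k} \binom{n-1+k}{k} V_2^k (1-V_2)^{n-k}, \quad n \ge 1.
\]
Then $w_m = \phi_2\, a_{m,1}$ for $m \ge 0$, and
\[
\pi_{(i,c-1+j)} = r_2^j \sum_{n=0}^i a_{n,j}\, \pi_{(i-n,c-1)}, \quad i \ge 0, ~ j \ge 1.
\]
\end{proposition}

\begin{proof}
Since $w = \phi_2\xi$ and $\Pi_j = r_2^j\xi^j\Pi_0$, it is enough to show that $[z^n]\xi^j = a_{n,j}$ for $n \ge 1$. By \eqref{eqn:factored}, the function $y \defi \xi - 1$ satisfies $y = z\,V_1(1-V_2)^2(1+y)/(1-V_2-V_2y)$. Lemma~\ref{lem:lagrange} yields
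\[
[z^n](1+y)^j = \frac{j}{n}\, V_1^n (1-V_2)^{2n}\, [t^{n-1}]\, (1+t)^{n+j-1} (1-V_2-V_2t)^{-n},
\]
and multiplying the two binomial series gives $a_{n,j}$.
\end{proof}

\section{Laplace transforms for states in the lower levels}
\label{sec:horizontal}

The following $c \times c$ matrices have rows and columns indexed by $0,\ldots,c-1$. Let $\m{A}_{-1}^{(i)}$, $\m{A}_0^{(i)}$ and $\m{A}_1$ be the blocks of $q$ leading from $L_i$ to $L_{i-1}$, $L_i$ and $L_{i+1}$:
\[
\m{A}_{-1}^{(i)} \defi \diag\bigl(\min(i,c-a)\mu_1\bigr)_{0 \le a < c}, \qquad (\m{A}_0^{(i)})_{a,b} \defi q((i,a),(i,b)), \qquad \m{A}_1 \defi \la_1\m{I}.
\]
For $m \ge 0$, the matrix $\m{W}_m$ has $\la_2w_m$ in position $(c-1,c-1)$ and zeros elsewhere, and $\m{W}_m \defi \m{0}$ for $m < 0$. For $l \ge i \ge 0$, let
\begin{align*}
(\m{G}_{l,i})_{a,b} &\defi \E_{(l,a)}\bigl[ \euler^{-\al\tau_i}\, \ind{X(\tau_i) = (i,b)} \bigr], \\
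(\m{N}_i)_{a,b} &\defi \E_{(i,a)}\Bigl[ \int_0^{\tau_{i-1}} \euler^{-\al t}\, \ind{X(t) = (i,b)} \, \dd t \Bigr].
\end{align*}
Thus $\m{G}_{i,i} = \m{I}$ and $\|\m{G}_{l,i}\| \le 1$. These are the matrices of \cite{SF}, except that there the integral defining $\m{N}_0$ is stopped at the origin. Leaving it unstopped lets us treat level 0 like any other level.

The level can decrease only through a jump from some $L_l$ to $L_{l-1}$. The strong Markov property therefore gives
\begin{equation}\label{eqn:product}
\m{G}_{l,i} = \m{G}_{l,l-1}\, \m{G}_{l-1,l-2} \cdots \m{G}_{i+1,i}, \quad l > i.
\end{equation}
From level $c$ onward the rates do not depend on the level. So $\m{A}_{-1}^{(i)}$, $\m{A}_0^{(i)}$, $\m{G}_{i,i-1}$ and $\m{N}_i$ are constant for $i \ge c$, and we call these values $\m{A}_{-1}$, $\m{A}_0$, $\m{G}$ and $\m{N}$. Finally, let $\bpi_i \defi (\pi_{(i,0)},\ldots,\pi_{(i,c-1)})$ and $\m{e}_0 \defi (1,0,\ldots,0)$.

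\subsection{The Ramaswami-like recursion and its initial vector}

\begin{theorem}[Horizontal boundary]\label{thm:horizontal}
We have $\bpi_0 = \m{e}_0\m{N}_0$ and, for $i \ge 0$,
\begin{equation}\label{eqn:ramaswami}
\bpi_{i+1} = \bpi_i\, \m{A}_1 \m{N}_{i+1} + \sum_{k=0}^i \bpi_k \sum_{l=i+1}^\infty \m{W}_{l-k}\, \m{G}_{l,i+1}\, \m{N}_{i+1}.
\end{equation}
\end{theorem}

\begin{proof}
For $k,l \ge 0$, put
\[
\m{M}_{k,l} \defi \ind{l = k}\bigl(\al\m{I} - \m{A}_0^{(k)}\bigr) - \ind{l = k-1}\m{A}_{-1}^{(k)} - \ind{l = k+1}\m{A}_1 - \m{W}_{l-k}.
\]
In the equations \eqref{eqn:forward} for $L_l$, the only term involving an upper level is $\mu\,\pi_{(l,c)}$, in the equation for $(l,c-1)$. By Lemma~\ref{lem:geometric} with $j = 1$, this term equals $\la_2\sum_{k=0}^l \pi_{(k,c-1)}w_{l-k}$. Hence
\begin{equation}\label{eqn:strip_forward}
\sum_{k \ge 0} \bpi_k\, \m{M}_{k,l} = \ind{l = 0}\,\m{e}_0, \quad l \ge 0.
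\end{equation}

We claim that the same blocks satisfy
\begin{equation}\label{eqn:strip_backward}
\sum_{l \ge i} \m{M}_{k,l}\, \m{G}_{l,i}\, \m{N}_i = \ind{k = i}\,\m{I}, \quad k \ge i \ge 0.
\end{equation}
Fix $(i,b) \in L_i$ and consider the bounded function
\[
f(x) \defi \E_x\Bigl[ \int_0^{\tau_{i-1}} \euler^{-\al t}\, \ind{X(t) = (i,b)} \, \dd t \Bigr],
\]
which vanishes on $L_{i-1}$ if $i \ge 1$. For $x \in L_k$ with $k \ge i$, conditioning on the first jump gives
\begin{equation}\label{eqn:first_step}
(\al + q(x))f(x) - \sum_{y \ne x} q(x,y)f(y) = \ind{x = (i,b)}.
\end{equation}
From $(l,a) \in L_l$ with $l \ge i$, the process must enter $L_i$ before it can contribute to the integral or reach $L_{i-1}$. From $(k,c)$ it must first return to the horizontal boundary; this takes a busy period $B$ and ends in $(k + \Lambda(B),c-1)$. By the strong Markov property,
\[
f(l,a) = (\m{G}_{l,i}\m{N}_i)_{a,b}, \qquad f(k,c) = \sum_{m \ge 0} w_m\, f(k+m,c-1).
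\]
With these values, \eqref{eqn:first_step} for $x = (k,a)$ is entry $(a,b)$ of \eqref{eqn:strip_backward}.

Now sum $\bpi_k\m{M}_{k,l}\m{G}_{l,i}\m{N}_i$ over $k \ge 0$ and $l \ge i$. The double series converges absolutely, because $\sum_k\|\bpi_k\| < \infty$, $\sup_k\sum_l\|\m{M}_{k,l}\| < \infty$ and $\|\m{G}_{l,i}\| \le 1$. Summing first over $k$ with \eqref{eqn:strip_forward} gives the left-hand side below, and summing first over $l$ with \eqref{eqn:strip_backward} gives the right-hand side:
\[
\ind{i = 0}\,\m{e}_0\m{N}_0 = \bpi_i + \sum_{k < i} \bpi_k \sum_{l \ge i} \m{M}_{k,l}\, \m{G}_{l,i}\, \m{N}_i.
\]
For $i = 0$ this is the formula for $\bpi_0$. With $i+1$ in place of $i$ it is \eqref{eqn:ramaswami}, since $\m{M}_{k,l} = -\ind{l = k+1}\m{A}_1 - \m{W}_{l-k}$ for $l > k$.
\end{proof}

This completes the proof of the three theorems of \cite{SF}. The rest of the section shows how to compute the matrices in \eqref{eqn:ramaswami}.

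\subsection{Computing the matrices $\m{N}_i$ and $\m{G}_{i+1,i}$}

Two cases of \eqref{eqn:strip_backward} give Propositions~5.5 and 5.6 of \cite{SF}, together with a formula for $\m{N}_0$.

\begin{proposition}\label{prop:N_and_G}
For $i \ge 0$, the inverse below exists, and
\begin{align}
\m{N}_i &= \Bigl( \al\m{I} - \m{A}_0^{(i)} - \m{A}_1\m{G}_{i+1,i} - \sum_{l \ge i} \m{W}_{l-i}\,\m{G}_{l,i} \Bigr)^{-1}, \label{eqn:N} \\
\m{G}_{i+1,i} &= \m{N}_{i+1}\,\m{A}_{-1}^{(i+1)}. \label{eqn:G}
\end{align}
\end{proposition}

\begin{proof}
The case $k = i$ of \eqref{eqn:strip_backward} is \eqref{eqn:N}. In the case $k = i+1$, cancel the invertible factor $\m{N}_i$ and use \eqref{eqn:product} and \eqref{eqn:N} to get
\[
\m{A}_{-1}^{(i+1)} = \Bigl( \sum_{l \ge i+1} \m{M}_{i+1,l}\,\m{G}_{l,i+1} \Bigr) \m{G}_{i+1,i} = \m{N}_{i+1}^{-1}\,\m{G}_{i+1,i}. \qedhere
\]
\end{proof}

Given $\m{G}$, equations \eqref{eqn:product}, \eqref{eqn:N} and \eqref{eqn:G} produce $\m{N}$ and then, in turn, $\m{N}_{c-1}$, $\m{G}_{c-1,c-2}$, \ldots, $\m{G}_{1,0}$, $\m{N}_0$. The first row of $\m{N}_0$ is $\bpi_0$. This is equivalent to solving the linear system in Remark~5.8 of \cite{SF}, so the stopped matrix of their Proposition~5.7 and the normalization that follows it are not needed.

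\subsection{Computing the matrix $\m{G}$}

The next statement contains Propositions~5.3 and 5.4 of \cite{SF}.

\begin{proposition}\label{prop:iteration}
The map
\[
\Phi(\m{Z}) \defi (\al\m{I} - \m{A}_0 - \m{W}_0)^{-1} \Bigl( \m{A}_{-1} + \m{A}_1\m{Z}^2 + \sum_{l \ge 1} \m{W}_l\,\m{Z}^{l+1} \Bigr)
\]
is well defined on the ball $\|\m{Z}\| \le 1$, and $\m{G}$ is its only fixed point there. The iterates $\m{Z}_0 \defi \m{0}$, $\m{Z}_{n+1} \defi \Phi(\m{Z}_n)$ converge to $\m{G}$.
\end{proposition}

\begin{proof}
Write $\al\m{I} - \m{A}_0 - \m{W}_0 = \m{D} - \m{C}$, where $\m{D} \defi \diag(\al + q_a)$ and $q_a \defi q((c,a))$, and form the block row
\[
\m{S} \defi [\, \m{A}_{-1} \quad \m{0} \quad \m{A}_1 + \m{W}_1 \quad \m{W}_2 \quad \m{W}_3 \quad \cdots \,].
\]
Since $\sum_m|w_m| \le 1$, row $a$ of $[\,\m{C} ~ \m{S}\,]$ has absolute sum at most $q_a < |\al + q_a|$. Thus $\gamma \defi \|\m{D}^{-1}[\,\m{C} ~ \m{S}\,]\| < 1$, and $\m{D} - \m{C}$ is invertible. The block row $\m{K} = [\,\m{K}_0 ~ \m{K}_1 ~ \cdots\,] \defi (\m{D} - \m{C})^{-1}\m{S}$ has finite norm and satisfies $\m{K} = \m{D}^{-1}(\m{C}\m{K} + \m{S})$. Hence $\|\m{K}\| \le \gamma\max(\|\m{K}\|,1)$, which forces $\|\m{K}\| \le \gamma$. So $\Phi(\m{Z}) = \sum_{m \ge 0}\m{K}_m\m{Z}^m$ maps the ball continuously into itself.

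By \eqref{eqn:G} we have $\m{N}^{-1}\m{G} = \m{A}_{-1}$, and by \eqref{eqn:product} and \eqref{eqn:N} this says that $\m{G} = \Phi(\m{G})$. If $\m{Z}$ is any fixed point in the ball, then
\[
\m{Z}^{n+1} - \m{G}^{n+1} = \sum_{m \ge 0} \m{K}_m\,(\m{Z}^{m+n} - \m{G}^{m+n}), \quad n \ge 0.
\]
The finite number $d \defi \sup_{n \ge 0}\|\m{Z}^n - \m{G}^n\|$ therefore satisfies $d \le \gamma d$, and $\m{Z} = \m{G}$.

It remains to see that the iterates converge, since their limit is then a fixed point. Read absolute values and inequalities entrywise, and let $\m{Y}_0 \defi \m{0}$ and $\m{Y}_{n+1} \defi \sum_m|\m{K}_m|\,\m{Y}_n^m$. These matrices increase and stay in the ball, so they converge. Induction on $n$, with the identity $\m{P}^m - \m{R}^m = \sum_{p=0}^{m-1}\m{P}^p(\m{P} - \m{R})\m{R}^{m-1-p}$, gives
\[
|\m{Z}_n| \le \m{Y}_n, \qquad |\m{Z}_{n+1} - \m{Z}_n| \le \m{Y}_{n+1} - \m{Y}_n.
\]
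The increments of $\m{Z}_n$ are thus absolutely summable.
\end{proof}

\section{The case of a single server}
\label{sec:single}

For $c = 1$ the matrices are scalars, and $\sum_m \m{W}_m\m{G}^m$ becomes $\la_2w(G)$. Proposition~\ref{prop:N_and_G} reads
\[
\frac{1}{N} = \al + \la + \mu_1 - \la_1G - \la_2w(G), \qquad G = \mu_1N, \qquad \frac{1}{N_0} = \frac{1}{N} - \mu_1.
\]
In particular $G \ne 0$. Theorem~\ref{thm:horizontal} then gives $\pi_{(0,0)} = G/(\mu_1(1-G))$ and
\[
\pi_{(i+1,0)} = \la_1N\,\pi_{(i,0)} + \la_2N\sum_{k=0}^i \pi_{(k,0)}\, G^{k-i-1} \Bigl( w(G) - \sum_{l=0}^{i-k} w_l\,G^l \Bigr), \quad i \ge 0.
\]
As $w(G) = \phi(\al + \la_1(1-G))$, we have recovered Propositions~6.1 and 6.2 and Theorem~6.3 of \cite{SF}.

\section{Conclusion}
\label{sec:conclusion}

The solution of Selen and Fralix follows from the forward equations and two identities. Equation \eqref{eqn:u}, which is the busy-period quadratic in a suitable variable, accounts for the upper levels. Equation \eqref{eqn:strip_backward}, obtained by conditioning on one jump, accounts for the lower levels.

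The stationary formulas follow by taking a limit. If $\rho_1 + \rho_2 < 1$, then $X$ is known to be positive recurrent, and $\al\pi_x$ tends to the stationary probability $p_x$ as $\al \downarrow 0$. The constants $r_2$, $V_1$ and $V_2$ have finite limits, because the argument for $V_2 \ne 1$ still applies at $\al = 0$. The numbers $w_m$ increase to a probability distribution, the matrices $\m{G}_{l,i}$ increase to stochastic matrices, and by \eqref{eqn:G} each $\m{N}_i$ with $i \ge 1$ has a finite limit. Hence Theorems~\ref{thm:interior} and \ref{thm:coefficients} and the recursion \eqref{eqn:ramaswami} hold at $\al = 0$ with $p$ in place of $\pi$.

The initial condition $\bpi_0\m{N}_0^{-1} = \m{e}_0$ turns into $(p_{(0,0)},\ldots,p_{(0,c-1)})\,\m{T} = \m{0}$, where
\[
\m{T} \defi \m{A}_0^{(0)} + \m{A}_1\m{G}_{1,0} + \sum_{l \ge 0}\m{W}_l\,\m{G}_{l,0}
\]
is evaluated at $\al = 0$. Remark~5.8 of \cite{SF} leaves the uniqueness of the solution of this system undecided. The rows of $\m{T}$ sum to zero, and its off-diagonal entries are at least those of the irreducible tridiagonal matrix $\m{A}_0^{(0)}$. So $\m{T}$ is an irreducible generator, and the solution is unique up to the factor fixed by $\sum_xp_x = 1$.

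\appendix

\section{Lagrange inversion}
\label{app:lagrange}

The following formula and its proof are classical; see, e.g., \cite[Appendix~A.6]{Flajolet}.

\begin{lemma}\label{lem:lagrange}
Let $F$, $h$ and $y$ be analytic near $0$, with $h(0) \ne 0$, $y(0) = 0$ and $y(z) = z\,h(y(z))$. Then
\[
[z^n]\,F(y(z)) = \frac{1}{n}\,[t^{n-1}]\,F'(t)\,h(t)^n, \quad n \ge 1.
\]
\end{lemma}

\begin{proof}
Since $y'(0) = h(0) \ne 0$, we may substitute $t = y(z)$, that is $z = t/h(t)$, in a residue at the origin:
\[
n\,[z^n]\,F(y(z)) = \Res_{z=0} \frac{F'(y(z))\,y'(z)}{z^n} = \Res_{t=0} \frac{F'(t)\,h(t)^n}{t^n}. \qedhere
\]
\end{proof}

\end{document}
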